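\documentclass[twocolumn, prb, aps, floatfix, letterpaper]{revtex4}

\usepackage{amsmath,amssymb,bm}
\newcommand{\Tr}{\mathrm{Tr}\,}
\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\En}{\mathcal{E}}

\begin{document}
\title{Exact reentrant electronic and magnetic ground states in a lattice model of Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$ manganite}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the three-dimensional double exchange model with classical core spins, hopping $t$ and superexchange $J\geq t/4$, all ground states are determined exactly for hole dopings $x<1/2$ and an explicit range of the static Jahn-Teller coupling. They are insulating, consist of parallel sheets of Zener polarons and have zero moment. This holds with one orbital, and with two orbitals at any Hubbard repulsion. At $x=0.3$, the one-orbital model is proved to pass from a small polaron insulator through a ferromagnetic metal to this second insulator as $t$ grows monotonically. The proofs assume no magnetic or charge pattern. The proved parameter ranges are too far apart to fit the measured pressures.
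\end{abstract}

\maketitle

Among the manganites, Pr$_{1-x}$Ca$_{x}$MnO$_{3}$ has one of the narrowest $e_g$ bands. Near $x=0.3$ it is a charge ordered insulator, which a magnetic field\cite{tomioka} or a modest pressure\cite{moritomo} converts into a ferromagnetic (FM) metal. Its low temperature state is decided by three interactions: double exchange (DE), antiferromagnetic (AFM) superexchange (SE) between the core spins, and Jahn-Teller (JT) coupling to the lattice.\cite{millis,dagotto} The holes need not sit on single Mn sites. Mn pairs sharing one electron, the Zener polarons, have been proposed near half doping from diffraction data\cite{daoud} and from band calculations.\cite{efremov}

At higher pressure, Cui and Tyson\cite{cui} found that Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$ becomes insulating again near 6 GPa. They suggested that SE regains control over DE and that the second insulator may be ferromagnetic. Later neutron work on this compound up to 4 GPa was interpreted in terms of A-type AFM order.\cite{kozlenko} Sacchetti \textit{et al}.\cite{sacchetti} accounted for the saturation of $T_C$ in La$_{0.75}$Ca$_{0.25}$MnO$_{3}$ with a two-site model in which $J\propto t^2$, and anticipated a decrease at still higher pressure. Baldini \textit{et al}.\cite{baldini} obtained pressure induced phase separation in dynamical mean-field theory, with the magnetic order restricted to FM and commensurate AFM patterns.

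Such restrictions matter, because inhomogeneous states can preempt the instabilities of uniform ones.\cite{kagan,golosov} At strong SE, phases made of small FM islands were found in one and two dimensions.\cite{koshibae,aliaga1} For the chain without phonons, Vallejo \textit{et al}.\cite{vallejo} obtained canted dimers and trimers by analytical optimization and Monte Carlo simulation, with an energy $-t^2/8J$ per carrier and the thresholds $J=t/4$ and $t/4\sqrt2$. A dimer phase with directed orbitals has also been seen numerically in three dimensions.\cite{aliaga2} To our knowledge, these states have not been proved optimal in the doped three-dimensional model, nor has the insulator-metal-insulator sequence been derived from it.

Here both are done. The SE energy of a bond is proportional to the squared modulus of its DE hopping amplitude. This leads to a lower bound on the energy which is attained at strong SE, even with two orbitals, JT phonons and Coulomb repulsion. The conditions for equality then determine every ground state. Two further estimates establish the low pressure insulator and the intermediate metal. It follows that reentrance requires no nonmonotonic pressure dependence of the couplings.

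The model is defined on a periodic cubic lattice of $V=L^3$ sites, with $N=xV$ holes and $N_e=V-N$ electrons. We take $0<x<1/2$, with $L$ and $xL$ even integers, so that $L\geq6$. For infinite Hund coupling the Hamiltonian is\cite{dagotto}
\begin{align}
H={}&\sum_{\langle ij\rangle}\left[-t\,(u_{ij}c^\dagger_{i\alpha}c_{j\alpha}+\text{h.c.})+J(1+\bm S_i\cdot\bm S_j)\right]\nonumber\\
&+\sum_i\left[-\bm Q_i\cdot\bm\tau_i+\frac{|\bm Q_i|^2}{4E_p}+Un_{i1}n_{i2}\right],\label{H}
\end{align}
with $t,J>0$ and $U\geq0$. The core spin $\bm S_i$ is a unit vector with spinor $z_i$, and $u_{ij}=z_i^\dagger z_j$. Thus
\begin{equation}
1+\bm S_i\cdot\bm S_j=2|u_{ij}|^2.\label{uS}
\end{equation}
In the two-orbital model, $c_{i\alpha}$ annihilates the $3\alpha^2-r^2$ orbital directed along the bond, and $\bm\tau_i=(\tau_i^z,\tau_i^x)$ is the orbital pseudospin, normalized as Pauli matrices. In the one-orbital model, $c_{i\alpha}=c_i$, $\bm\tau_i$ is replaced by the density, $Q_i$ is a scalar and there is no $U$ term. The distortions $\bm Q_i$ are classical, and are absent if $E_p=0$.

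A ground state minimizes the energy $\En$ over all spins, distortions and many-electron states. The gap is $\En(N_e+1)+\En(N_e-1)-2\En(N_e)$ with the spins and distortions held fixed. We write $y_+=\max(y,0)$ and
\begin{equation}
\Delta=t^2/4J .
\end{equation}
The results are the following four statements.

(A) \textit{In each of the cases (A1)--(A3), the ground state energy is exactly}
\begin{equation}
\En_0/V=-(1-x)E_p-\tfrac{x}{2}(\Delta-E_p)_+,\label{E0}
\end{equation}
\textit{and every ground state has a gap of at least $E_p+\max(E_p,\Delta)$.}

(A1) \textit{Either model, with $E_p>\Delta$. The core spins have N\'eel order and each electron is trapped on its own site.}

(A2) \textit{Either model, with $J\geq t/4$ and $\kappa\Delta<E_p<\Delta$, where $\kappa=0$ for one orbital and $\kappa=49/65$ for two orbitals at any $U$. Every ground state is obtained by choosing a cubic axis $z$ and $xL$ disjoint pairs of adjacent planes normal to it. Each bond joining the two planes of a pair holds one electron in its bonding state, made of $3z^2-r^2$ orbitals in the two-orbital case. Its spins form an angle $\theta$ with $\cos(\theta/2)=t/4J$. All other bonds have antiparallel spins, and all other sites hold one electron. The total moment is zero.}

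(A3) \textit{One orbital, with $E_p=0$, $x\leq1/3$ and $J\geq t/4\sqrt2$. The one-electron spectrum of every ground state consists of the levels $0$ and $\pm\Delta$.}

The remaining statements refer to the one-orbital model at $x=0.3$.

(B) \textit{If $E_p\geq15t$, then for every $J$ every ground state has a gap of at least $\sqrt2E_p-12t$. Each site occupation is within $0.15$ of $0$ or $1$.}

(C) \textit{If $12E_p+5000J<t$, the ground states converge as $L\to\infty$ to the FM metal. The mean nearest-neighbor spin correlation tends to 1, the density becomes uniform, the electrons form the Fermi sea of the cubic band, and the gap tends to zero.}

(D) \textit{Suppose that the FM metal has the ground state energy density at some $(t,J,E_p)$. Let $E_p'/t'<E_p/t$ or $E_p'=0$, and let $J'$ be arbitrary. Then ground states at $(t',J',E'_p)$ whose mean nearest-neighbor spin correlation tends to 1 also converge to the FM metal.}

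To prove (A), take any many-electron state and let $\Gamma_{ia,jb}=\langle c^\dagger_{jb}c_{ia}\rangle$. Then $0\leq\Gamma\leq1$ and $\Tr\Gamma=N_e$. Let $a_i\geq b_i$ be the eigenvalues of the on-site block $\Gamma_{ii}$, and call its eigenvectors the major and minor orbitals. For one orbital, $b_i=0$. With $\|\cdot\|$ the Hilbert-Schmidt norm, put
\[
B=2\sum_{\langle ij\rangle}\|\Gamma_{ij}\|^2,\qquad g_{ij}=\langle c^\dagger_{j\alpha}c_{i\alpha}\rangle .
\]
By Eq.~(\ref{uS}), the energy of a bond is
\begin{equation}
2J\left|u_{ij}-\frac{t}{2J}g_{ij}\right|^2-2\Delta|g_{ij}|^2\geq-2\Delta\|\Gamma_{ij}\|^2.\label{square}
\end{equation}
The optimal distortion $\bm Q_i=2E_p\langle\bm\tau_i\rangle$ contributes $-E_p|\langle\bm\tau_i\rangle|^2\geq-E_p(a_i-b_i)^2$, and the $U$ term is nonnegative. Moreover,
\begin{equation}
B+\sum_i(a_i^2+b_i^2)\leq\Tr\Gamma^2\leq N_e.\label{pure}
\end{equation}
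Combining these gives
\begin{equation}
\En\geq-E_pN_e-(\Delta-E_p)B+2E_p\sum_ia_ib_i.\label{master}
\end{equation}
Bounds of this kind were used by Rokhsar\cite{rokhsar} and by Hermele and Gurarie\cite{hermele} for large-$N$ antiferromagnets. There the bond amplitudes are free variables, whereas here they must come from spins.

For $E_p>\Delta$, Eq.~(\ref{master}) gives $\En\geq-E_pN_e$, which the states in (A1) attain. Equality requires $B=0$, $b_i=0$ and $\Gamma^2=\Gamma$, with no intersite blocks. Hence $a_i\in\{0,1\}$, and $u_{ij}=0$ by Eq.~(\ref{square}). At $U=0$ the occupied levels are at $-2E_p$ and the lowest empty ones at 0. Here and below, $U$ leaves the ground state energy unchanged and cannot lower $\En(N_e\pm1)$, so it cannot reduce the gap. This proves (A1).

For $E_p<\Delta$, an upper bound on $B$ is needed. We claim that every $V\times V$ matrix with $0\leq\gamma\leq1$ satisfies
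\begin{equation}
4\sum_{\langle ij\rangle}|\gamma_{ij}|^2+\sum_i(2\gamma_{ii}-1)_+^2\leq\Tr\gamma.\label{lemma}
\end{equation}
Let $C$ be the diagonal matrix equal to $\pm1$ on the two sublattices, and let $\gamma'=C\gamma C$. Then
\begin{equation}
\Tr\gamma^2-\Tr\gamma\gamma'=\sum_{i,j}(1-C_iC_j)|\gamma_{ij}|^2\geq4\sum_{\langle ij\rangle}|\gamma_{ij}|^2.\label{bip}
\end{equation}
The left side of Eq.~(\ref{lemma}) is convex and the right side is linear, so it suffices to treat a projector $\gamma$. Choose an orthonormal basis $\phi_k$ of its range with $\langle\phi_k,C\phi_l\rangle=\lambda_k\delta_{kl}$. Then $\Tr\gamma\gamma'=\sum_k\lambda_k^2$. The vectors $(1\pm C)\phi_k$ are mutually orthogonal, so the nonzero eigenvalues of $\gamma+\gamma'$ are among the numbers $1\pm\lambda_k$. Its diagonal entries are $2\gamma_{ii}$, and Jensen's inequality gives
\[
\sum_i(2\gamma_{ii}-1)_+^2\leq\Tr(\gamma+\gamma'-1)_+^2=\Tr\gamma\gamma'.
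\]
Adding this to Eq.~(\ref{bip}) proves Eq.~(\ref{lemma}).

Now let $\gamma$ be $1-\Gamma$ restricted to the major orbitals. It has $\gamma_{ii}=1-a_i$ and $\Tr\gamma=N+\sum_ib_i$. Every other entry of a bond block $\Gamma_{ij}$ lies, up to conjugation, in the row of a minor orbital. Since $\Gamma^2\leq\Gamma$, the off-diagonal entries of such a row have squared sum at most $b_i(1-b_i)$. Therefore $B\leq N/2+\sum_iw_i$, where
\[
w_i=\tfrac12b_i+2b_i(1-b_i)-\tfrac12(1-2a_i)_+^2 .
\]
For $s\geq0$ we have $y_+^2/2\geq sy-s^2/2$. The choice $s=5b_i/2$ gives $w_i\leq5a_ib_i+9b_i^2/8\leq49a_ib_i/8$. Inserting this in Eq.~(\ref{master}) yields
\begin{equation}
\En\geq-E_pN_e-\frac{N}{2}(\Delta-E_p)+\frac{65E_p-49\Delta}{8}\sum_ia_ib_i.\label{final}
\end{equation}
The last term vanishes for one orbital. For two orbitals its coefficient is positive in the range of (A2). So Eq.~(\ref{E0}) is a lower bound.

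The states in (A2) attain this bound. To construct them, give every plane N\'eel order. Keep the staggered magnetization unchanged from one plane to the next, except across a chosen pair, where it alternates between two directions at an angle $\pi-\theta$. This is possible because $t/4J\leq1$, and is periodic because $xL$ is even. The lattice then separates into $N$ dimers with hopping $t|u_{ij}|=\Delta$ and $V-2N$ isolated sites. A dimer has kinetic energy $-\Delta$, SE energy $\Delta/2$ and lattice energy $-E_p/2$. An isolated site has energy $-E_p$. The sum is Eq.~(\ref{E0}).

At $U=0$, the occupied levels of these states are $-E_p-\Delta$ and $-2E_p$, and the lowest empty level is $\Delta-E_p$. The second orbital, if present, adds levels at $E_p$ and $2E_p$, which are higher because $\Delta<2E_p$ in that case. The gap is thus at least $\Delta+E_p$.

Conversely, any ground state saturates all the inequalities used. Hence $b_i=0$, so the minor rows of $\Gamma$ vanish, and $B=N/2$. By Eq.~(\ref{pure}), $\Gamma$ is a projector, so the state is a Slater determinant, and $\gamma$ is a projector of rank $N$ with only on-site and nearest-neighbor entries. Equation (\ref{bip}) now gives $\Tr\gamma\gamma'=0$, that is, $\gamma\gamma'=0$. The matrix $X=\gamma-\gamma'$ has only nearest-neighbor entries, and
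\begin{equation}
X^2=\gamma+\gamma'=2\,\mathrm{diag}(\gamma_{ii})\label{X2}
\end{equation}
is a diagonal projector of rank $2N$. Equality in Eq.~(\ref{square}) gives
\begin{equation}
|g_{ij}|=|\gamma_{ij}|,\qquad|u_{ij}|=(t/4J)|X_{ij}|.\label{uX}
\end{equation}

These relations force the sheet structure. Consider a plaquette $1234$. Since $(X^2)_{13}=(X^2)_{24}=0$,
\begin{align*}
|X_{12}||X_{23}|&=|X_{34}||X_{41}|,\\
|X_{12}||X_{41}|&=|X_{34}||X_{23}|.
\end{align*}
Adding the two equations shows that $|X_{12}|=|X_{34}|$, unless $X_{23}=X_{41}=0$. In that case $\bm S_3=-\bm S_2$ and $\bm S_4=-\bm S_1$, so $|X_{12}|=|X_{34}|$ follows from Eqs.~(\ref{uS}) and (\ref{uX}). Thus $|X_{ij}|$ is the same on all bonds joining two given adjacent planes. For the site $i=(i_1,i_2,i_3)$ it follows that
\[
(X^2)_{ii}=f_1(i_1)+f_2(i_2)+f_3(i_3)\in\{0,1\},
\]
where $f_\alpha\geq0$ collects the two bonds in direction $\alpha$.

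Because $2N<V$, this sum vanishes at some site, so each $f_\alpha$ has a zero. Varying one coordinate from that site shows that $f_\alpha\in\{0,1\}$. Varying two shows that only one $f_\alpha$ is not identically zero. Finally, two consecutive collinear bonds cannot both have $X_{ij}\neq0$, since $X^2$ is diagonal. The bonds with $X_{ij}\neq0$ therefore form $xL$ disjoint parallel sheets, on which $|X_{ij}|=1$ and $a_i=1/2$. Elsewhere $a_i=1$. Equation (\ref{uX}) fixes $\theta$ and forces both major orbitals of a dimer to point along it. Each plane has N\'eel order and uniform density, so its moment vanishes. This proves (A2).

For (A3), Eq.~(\ref{final}) gives $\En\geq-N\Delta/2$. Start from the N\'eel state and rotate the spins of $xL$ parallel planes, spaced at least three apart, until $|u_{ij}|=t/(4\sqrt2J)$ on the adjacent bonds. This produces $N$ trimers with levels $0,\pm\Delta$ and attains the bound. In any ground state, $N\geq\Tr\gamma^2\geq\Tr\gamma^2-\Tr\gamma\gamma'\geq2B=N$. So $\gamma$ and $\gamma'$ are again orthogonal projectors, and $X$ has only nearest-neighbor entries. By Eq.~(\ref{square}), the hopping matrix $h_{ij}=-tu_{ij}$ equals $\Delta(\gamma-\gamma')$. Exactly the $N$ levels at $+\Delta$ are empty, which completes the proof of (A).

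We turn to low pressure, where $E_p/t$ is large. Gapped polaron states of the adiabatic Holstein model are familiar in this limit.\cite{aubry} Statement (B) requires in addition a bound that holds for every spin texture. From now on there is one orbital, $x=0.3$ and $n_i=\Gamma_{ii}$.

Fix the spins and distortions of a ground state. Filling the lowest $N_e$ levels also gives a ground state, so we may take $\Gamma$ to be a projector, and $Q_i=2E_pn_i$. Up to a constant, the one-electron Hamiltonian is $\tilde h=h-E_p\,\mathrm{diag}(2n_i-1)$, and it commutes with $\Gamma$. Replacing $\Gamma$ by another projector of the same rank, and relaxing $Q_i$, changes the energy by $\Tr\tilde h\,\delta\Gamma-E_p\sum_i(\delta n_i)^2$. This must be nonnegative. Take an occupied unit vector $\phi$ and an empty one $\psi$, and rotate $\phi$ to $\phi\cos\vartheta+\psi\sin\vartheta$. The cases $\vartheta\to0$ and $\vartheta=\pi/2$ give, for every site $i$,
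\begin{align}
\langle\psi,\tilde h\psi\rangle-\langle\phi,\tilde h\phi\rangle&\geq4E_p(\mathrm{Re}\,\bar\phi_i\psi_i)^2,\label{rot1}\\
\langle\psi,\tilde h\psi\rangle-\langle\phi,\tilde h\phi\rangle&\geq E_p(|\psi_i|^2-|\phi_i|^2)^2.\label{rot2}
\end{align}

Let $\phi^i=\Gamma\delta_i/\sqrt{n_i}$ and $\psi^i=(1-\Gamma)\delta_i/\sqrt{1-n_i}$, where $\delta_i$ is the state on site $i$. Their energies are $\tilde h_{ii}+k_i/n_i$ and $\tilde h_{ii}-k_i/(1-n_i)$, with $k_i=(h\Gamma)_{ii}$. The Cauchy-Schwarz inequality gives $|k_i|\leq t\sqrt{6n_i(1-n_i)}$. If $0<n_i<1$, Eq.~(\ref{rot1}) for this pair yields
\[
[n_i(1-n_i)]^{3}\leq\frac{6t^2}{16E_p^2}\leq\frac1{600}<\frac{1}{8^3}.
\]
Hence $m_i=|2n_i-1|>1/\sqrt2$ at every site, which is the claim on the occupations. The operator norm of $h$ is at most $6t$, so $\tilde h$ has no eigenvalue in $[-G,G]$, where $G=E_p/\sqrt2-6t$.

It remains to place the Fermi level in this interval. The mean density is 0.7, so there are sites with $n_i<1/2$ and sites with $n_i>1/2$. At a site of the first kind, apply Eq.~(\ref{rot2}) to $\psi^i$ and the highest occupied eigenvector $\phi$. Since $|\phi_i|^2\leq n_i$, its energy is at most
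\begin{align*}
&E_pm_i(1-m_i)+t\sqrt{6(1-m_i)/(1+m_i)}\\
&\quad\leq E_p/\sqrt2-E_p/2+\sqrt6(\sqrt2-1)t<G .
\end{align*}
It therefore lies below $-G$. The same argument with $\phi^i$, at a site of the second kind, puts the lowest empty level above $G$. This proves (B).

In the intermediate range, the metal must be compared with all spin textures and distortions, including phase-separated ones. Let $\epsilon_k=-2t\sum_\alpha\cos k_\alpha$, let $\mu$ be its Fermi energy at filling 0.7, and let $p=\int_{\epsilon_k<\mu}\cos k_1\,dk$. Here $dk$ is the normalized measure on the Brillouin zone. The metal has energy density $e_F=-6tp+6J-0.49E_p$. After optimizing $Q_i$, any state has
\begin{equation}
\En/V=e_F+tK-E_p\sigma-J\nu,\label{excess}
\end{equation}
where $K=6p+\Tr(h\Gamma)/(tV)$ and
\[
\sigma=\frac1V\sum_i(n_i-0.7)^2,\quad\nu=\frac1V\sum_{\langle ij\rangle}(1-\bm S_i\cdot\bm S_j).
\]
We shall show that, uniformly over all states,
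\begin{equation}
\sigma\leq12K+O(1/L),\quad\nu\leq5000K+O(1/L).\label{stiff}
\end{equation}
The method adapts the positive density Lieb-Thirring inequality of Frank, Lewin, Lieb and Seiringer,\cite{flls} including their use of an argument of Rumin.\cite{rumin}

First we bound three band quantities. For hoppings $tr_1,tr_2,tr_3$, the density of states at energy $\epsilon$ is $\pi^{-1}\int_0^\infty\cos(\epsilon s)\prod_\alpha J_0(2tr_\alpha s)\,ds$, with $J_0$ the Bessel function. By H\"older's inequality it is at most $D(r_1r_2r_3)^{-1/3}$, where
\[
D=\frac{0.27}{t}\geq\frac1{2\pi t}\int_0^\infty|J_0(y)|^3dy.
\]
For the last inequality, the product formula for $J_0$ gives $0\leq J_0(y)\leq e^{-y^2/4}$ on $[0,2.4]$, and $|J_0(y)|\leq\sqrt{2/\pi y}$ for all $y>0$.\cite{szego} The integral is thus at most $\sqrt{\pi/3}+2(2/\pi)^{3/2}/\sqrt{2.4}<1.68$. The filling is $1/2$ at zero energy, so $\mu\geq0.2/D$ and $r_0\equiv\mu/6t\geq1/8.1$.

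Next, with $A_k=\epsilon_k-\mu$, the Lindhard function is
\begin{align*}
\chi(q)&=\int_{A_kA_{k+q}<0}\frac{dk}{|A_k|+|A_{k+q}|}\\
&=\int_0^1ds\int dk\,\delta\big((1-s)A_k+sA_{k+q}\big).
\end{align*}
The inner integral is the density of states at $\mu$ of a cubic band with $r_\alpha=|1-s+se^{iq_\alpha}|\geq v\equiv|1-2s|$. It vanishes unless some $r_\alpha\geq r_0$. Hence, for all $q$,
\begin{equation}
\chi(q)\leq\int_0^1\frac{D\,dv}{v^{2/3}\max(v,r_0)^{1/3}}=D\left(3+\ln\frac1{r_0}\right)<\frac{1.38}{t}.\label{chi}
\end{equation}
Lastly, the Fermi sea has lower kinetic energy than the state whose empty momenta form a cube of volume $x$ about $(\pi,\pi,\pi)$. This gives $p\geq x^{2/3}\sin(\pi x^{1/3})/\pi>0.12$.

To include the spins, let $\tilde z_i=i\sigma_y\bar z_i$, which is orthogonal to $z_i$, and define the $2\times2$ blocks
\[
R_{ij}=\Gamma_{ij}z_iz_j^\dagger+\bar\Gamma_{ij}\tilde z_i\tilde z_j^\dagger .
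\]
Then $0\leq R\leq1$ and $R_{ii}=n_i\openone$. The spin-independent band energy of $R$ is $2\Tr h\Gamma$. Regard $R$ as a matrix on one cube of side $L$ and repeat it periodically over $\mathbb Z^3$. This changes bond averages by $O(1/L)$. Let $\tr$ be the trace per site, $A$ the operator with symbol $A_k$, and $P$ the projector on $A<0$ for both spin directions. Put $Y=R-P$. Since $\tr Y=0$,
\[
W\equiv\tr AY=2tK+O(t/L).
\]
On a bond inside a cube, $P_{ij}=p\openone$ and $z_i^\dagger R_{ij}\tilde z_j=\tilde z_i^\dagger R_{ij}z_j=0$. Therefore
\begin{equation}
\|Y_{ij}\|^2\geq p^2(1-\bm S_i\cdot\bm S_j),\quad\|Y_{ii}\|^2=2(n_i-0.7)^2.\label{local}
\end{equation}

Write $Y=Y^+-Y^-+Y^o$, with $Y^+=(1-P)R(1-P)$ and $Y^-=P(1-R)P$. Then $0\leq Y^\pm\leq1$ and $W=W^++W^-$, where $W^\pm=\tr|A|Y^\pm$. From $R^2\leq R$ we get $Y^2\leq Y^++Y^-$, so that $\tr|A|Y^2\leq W$.

Let $\xi$ be a unit vector on one site, let $\rho=\langle\xi,Y^+\xi\rangle$, and let $\Pi_e$ project on $A>e$. The part of $\xi$ with $0<A\leq e$ has squared norm at most $De$. Hence $\langle\xi,\Pi_eY^+\Pi_e\xi\rangle\geq(\sqrt\rho-\sqrt{De})_+^2$, and the integral of the right side over $e>0$ is $\rho^2/6D$. Now $W^+=\int_0^\infty\tr(\Pi_eY^+\Pi_e)\,de$. Letting $\xi$ run over the eigenvectors of the blocks $Y^+_{ii}$ gives $\overline{\|Y^+_{ii}\|^2}\leq6DW^+$, where the bar denotes the average over $i$. The same holds for $Y^-$. Positivity implies $\|Y^\pm_{ij}\|^2\leq\|Y^\pm_{ii}\|\|Y^\pm_{jj}\|$. Thus, for any displacement $d$,
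\[
\overline{\|(Y^+-Y^-)_{i,i+d}\|^2}\leq6D\big(\sqrt{W^+}+\sqrt{W^-}\big)^2\leq12DW.
\]

The periodic operator $Y$ has Bloch components $Y(k+q,k)$, with $q\in(2\pi/L)\mathbb Z^3$ modulo $2\pi$. Those of $Y^o$ are the ones with $A_kA_{k+q}<0$. By the Parseval and Cauchy-Schwarz inequalities,
\begin{align*}
\overline{\|Y^o_{i,i+d}\|^2}&=\sum_q\Big\|\int dk\,e^{-ik\cdot d}\,Y^o(k+q,k)\Big\|^2\\
&\leq\sum_q\chi(q)\!\int\!dk\,(|A_k|+|A_{k+q}|)\|Y(k+q,k)\|^2\\
&\leq(2.76/t)\,\tr|A|Y^2\leq2.76\,W/t.
\end{align*}
Altogether $\overline{\|Y_{i,i+d}\|^2}\leq(\sqrt{3.24}+\sqrt{2.76})^2W/t\leq12W/t$. With Eq.~(\ref{local}), three bonds per site and $72/p^2<5000$, this proves Eq.~(\ref{stiff}).

Parallel spins with plane waves give $\En/V=e_F+O(1/L)$. By Eqs.~(\ref{excess}) and (\ref{stiff}), a ground state therefore obeys $(t-12E_p-5000J)K\leq O(1/L)$. Under the hypothesis of (C), $K$, $\sigma$ and $\nu$ all tend to zero. The density matrix converges to the Fermi sea, because $\tr Y^2\leq W/e+4De$ for every $e>0$.

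For the gap, write the spin-independent hopping matrix in the basis $z_i,\tilde z_i$. It equals $h\oplus\bar h$ plus spin-flip entries of squared norm $2t^2\nu V$. The nonuniform part of the potential has squared norm $8E_p^2\sigma V$. Both are $o(V)$. By the Hoffman-Wielandt inequality, the distribution of levels tends to that of the cubic band, up to a shift. That band has no internal gap, and (C) follows.

For (D), the hypothesis says that $K-(E_p/t)\sigma-(J/t)\nu\geq-o(1)$ for all states. Ground states at the primed parameters with $\nu\to0$ obey $K-(E'_p/t')\sigma\leq o(1)$. If $E'_p/t'<E_p/t$, subtraction gives $\sigma\to0$ and hence $K\to0$. If $E'_p=0$, then $K\to0$ directly, and $\sigma\to0$ by Eq.~(\ref{stiff}). The preceding argument identifies the limit as the metal.

Reentrance now follows. Let pressure increase $t$, with $J\propto t^2$ as in Ref.~\onlinecite{sacchetti}, so that $\Delta$ is constant. Keep $E_p>0$ constant as well, with $\Delta>6\times10^4E_p$. At $x=0.3$ the one-orbital model is a site-centered polaron insulator for $t\leq E_p/15$, by (B). It is an FM metal when
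\[
12E_p/t+1250\,t/\Delta<1,
\]
by (C), and this interval contains $t=24E_p$. For $t\geq\Delta$ it is the bond-centered insulator (A2), with gap $\Delta+E_p$. The two insulators are different: the second has $n_i=1/2$ on 60\% of the sites, whereas the first has no site near that occupation. Along this path $E_p/t$ only falls and $J/t$ only rises.

The results also constrain the proposed FM insulator at high pressure. In the one-orbital model, (D) shows that no increase of SE, whatever its size, can turn the metal into a fully polarized insulator while $E_p/t$ is falling. Such a state requires the relative lattice coupling to stop decreasing, as the enhanced JT distortion found in a related manganite under pressure\cite{cui2} may indicate. A partly polarized insulator is not excluded in general. The insulator driven by SE in (A2), however, has no moment at all. If $E_p$ crosses $\Delta$ at $J\geq t/4$, Eq.~(\ref{E0}) has a kink, and the holes move from bonds to sites in a first order transition.

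The limits of these results should be stated. They concern zero temperature, classical spins and static local distortions, so they do not address the decoupling of $T_C$ and $T_{MI}$. The full sequence is proved for one orbital only, and the phases between the proved regions are not determined. The constants in (B) and (C) are very conservative, and (A2) needs $J\geq t/4$. For comparison, Ref.~\onlinecite{sacchetti} estimates $J\approx0.05t$ and a change of $t$ of about 12\% over 12 GPa in La$_{0.75}$Ca$_{0.25}$MnO$_{3}$. The path above thus establishes the mechanism but not the transition pressures. The dimer sheets also differ from A-type order, and we do not claim that they are the structure of the compound at 6 GPa. Their positions are degenerate in Eq.~(\ref{H}) and would be selected by elastic or long-range Coulomb forces.

In summary, the ground states of the three-dimensional manganite model have been found exactly in an open range of couplings at strong superexchange, for hole dopings below one half. They are insulating sheets of Zener polarons with zero moment and energy given by Eq.~(\ref{E0}), for one orbital and for two orbitals with arbitrary on-site repulsion. At the doping of Pr$_{0.7}$Ca$_{0.3}$MnO$_{3}$, a monotonic increase of the hopping takes the one-orbital model from an insulator to a ferromagnetic metal and back to an insulator. Lattice trapping produces the first insulator and superexchange the second. Measuring both the moment and the local JT distortion above 5 GPa would help to decide which of the two acts in the reentrant state of the compound.

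\end{document}
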